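# A modular branching rule for GLₙ beyond the rectangular and low level cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial rule for the socle of the restriction of a simple $\mathrm{GL}_n$-module to $\mathrm{GL}_{n-1}$ in characteristic $p$. Nodes may be removed from any number of rows. The rule covers every level below $p$, and every higher-level weight for which the removed nodes, or the kept nodes, omit a residue. We also remove the hypothesis $d<p$ from Shchigolev's criterion for high weight vectors of weight $\lambda-d\alpha(i,n)$, and extend that criterion to several rows.

## 1. Results

Let $K$ be algebraically closed of characteristic $p>0$. Let $G=\mathrm{GL}_n(K)$, and let $G'=\mathrm{GL}_{n-1}(K)$ be its upper left subgroup. Write $L(\lambda)$ for the simple module of highest weight $\lambda$.

A dominant weight $\mu\in\mathbb Z^{n-1}$ is **normal** for $\lambda$ if $L(\lambda)$ contains a nonzero $G'$-high weight vector of weight $\mu$. It is **good** if $L(\mu)$ embeds in $L(\lambda)|_{G'}$. Such a vector is unique up to a scalar, and a normal $\mu$ *interlaces* $\lambda$, meaning $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ [BKS]. Thus the socle of $L(\lambda)|_{G'}$ is the direct sum of the $L(\mu)$ with $\mu$ good.

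Put $a_i=\lambda_i-\mu_i$. The *level* of $\mu$ is $d=\sum a_i$. We also call the vector $a=\sum a_i\varepsilon_i$ normal or good.

### Previous results

Kleshchev [K1] found the normal and good weights of level one. Brundan, Kleshchev and Suprunenko [BKS] treated those $\lambda$ for which the restriction is semisimple. Brundan and Kleshchev [BK1] related the general problem to tensor products. Shchigolev gave sufficient conditions for normality in [S2], and the following criterion for a single row.

For $0\le d<p$ put
$$\mathfrak Y=\{(t,h): i<t\le n,\ 1\le h\le d,\ t-i+\lambda_i-\lambda_t\equiv h \bmod p\},$$
$$\mathfrak C=\{s: i<s<n,\ s-i+\lambda_i-\lambda_s\equiv0 \bmod p\}.$$
Let $\mathrm{Sh}(\lambda,i,d)$ be the following condition: every subset of $\mathfrak Y$ containing no two points $(t,h),(t',h')$ with $t<t'$ and $h<h'$ has an injection $\varphi$ into $\mathfrak C$ with $\varphi(t,h)<t$.

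**Theorem [S1].** *For $d<p$, the vector $d\varepsilon_i$ is normal for $\lambda$ if and only if $\mathrm{Sh}(\lambda,i,d)$ holds.*

I know of no criterion for weights of arbitrary shape in all levels below $p$. There is a characteristic zero analogue: Chan [C1, C2] described the simple quotients of Bernstein–Zelevinsky derivatives for complex representations of general linear groups over non-archimedean local fields. Those results do not concern modular representations.

### The new rule

Suppose $\lambda$ is *restricted*, so $0\le\lambda_i-\lambda_{i+1}<p$, and $\mu$ interlaces $\lambda$. Consider the nodes $(i,t)$ with $1\le i<n$ and $\lambda_{i+1}<t\le\lambda_i$. Such a node is **removed** if $t>\mu_i$, and **kept** otherwise. Its *residue* is $i-t \bmod p$, the negative of the usual one. A *segment* is a string $b,b+1,\dots,c$ of consecutive residues, of any length.

Read the rows in the order $n-1,\dots,1$, each from right to left. Maintain two collections of segments, removed and kept, both initially empty. On reading a node of residue $c$, append $c$ to a longest segment of its own kind ending in $c-1$. If there is none, start a new segment. Let $\ell$ be the length of the resulting segment. The node causes a **violation** if either:

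* it is removed, and some kept segment of length at least $\ell$ currently ends in $c-1$; or
* it is kept, and some removed segment of length at least $\ell$ currently ends in $c$.

**Theorem A.** *Let $\lambda$ be restricted and let $\mu$ interlace $\lambda$. Suppose some residue is absent from the removed nodes, or some residue is absent from the kept nodes. Then $\mu$ is good for $\lambda$ if and only if there is no violation.*

The hypothesis is automatic in levels below $p$, and it allows arbitrarily large levels as $n$ grows.

For example, take $p=3$ and $\lambda=(3,1,0)$. The residues are read as $1,1,2$. Of the six interlacing weights only $\mu=(3,0)$ has a violation, so the other five give the socle.

**Theorem B.** *Write $\lambda=\sum p^k\lambda^{(k)}$ with each $\lambda^{(k)}$ restricted. For $a\in\mathbb Z_{\ge0}^{n-1}$ write $a=\sum p^ka^{(k)}$ with $0\le a^{(k)}_i<p$. Then $a$ is normal (respectively good) for $\lambda$ if and only if each $a^{(k)}$ is normal (respectively good) for $\lambda^{(k)}$.*

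Together, Theorems A and B determine the socle in all levels below $p$, for every $\lambda$, $n$ and $p$. For high weight vectors we obtain the following.

**Theorem C.**

1. *For every dominant $\lambda$ and every $d=\sum d_kp^k$ with $0\le d_k<p$, the vector $d\varepsilon_i$ is normal if and only if $\mathrm{Sh}(\lambda^{(k)},i,d_k)$ holds for all $k$.*
2. *If $a_i\varepsilon_i$ is normal for $\lambda$ for every $i$, then so is $a$.*
3. *Let $\lambda$ be restricted and let $\mu$ interlace $\lambda$. Suppose the removed nodes omit a residue, and translate the residues so that it is $p-1$. Suppose no rows $i<j$ have removed intervals $[b,c]$ and $[b',c']$, respectively, with $b'<b\le c'+1\le c$. Then $\mu$ is normal if and only if $\mathrm{Sh}(\lambda,i,a_i)$ holds for every $i$.*

We do not determine the good weights for which both kinds of nodes contain every residue. Nor do we classify all normal weights.

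**Sources of ideas.** Theorem B uses Steinberg's tensor product theorem in a standard way; compare [BKS]. The main work is Theorem A. Removing segments in ascending order comes from Chan's work, and our module $C(\lambda)$ plays the role of his highest derivative multisegment. The generic operator in §3 is suggested by [KS] and [LM]. Lemma 4.2 is an analogue of the Jacquet–Shalika theorem on standard modules; see also [D]. The embedding in Proposition 5.1 follows Arakawa and Suzuki [AS].

Throughout, $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$, and a bar deletes the last entry of a sequence. Twisting by inverse transpose shows that $\mu$ is normal or good for $\lambda$ exactly when $\mu^*$ is so for $\lambda^*$. We use Smith's theorem [J, II.2.11]: the invariants in $L(\lambda)$ of the unipotent radical of a standard parabolic form the simple Levi module generated by the highest weight vector.

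## 2. Theorem B and the first two parts of Theorem C

Let $U$ be the upper unitriangular group and $U'=U\cap G'$. A subscript $1$ denotes the Frobenius kernel. Let $\omega:L(\lambda)\to K$ be the coefficient of the highest weight vector $v^+$.

The map $v\mapsto(u\mapsto\omega(uv))$ embeds $L(\lambda)$ in $K[U]$. The right $U'$-invariant functions are the polynomials in $\eta_i=u_{in}$, for $i<n$. Hence
$$a\text{ is normal}\iff \eta^a\in L(\lambda).\tag{1}$$

**Proof of Theorem B.** Let $\lambda$ be restricted. Then $L(\lambda)^{U_1}=Kv^+$ [J, II.3], so the map to $K[U_1]$ is still injective. Therefore $X=L(\lambda)^{U_1'}$ embeds in $K[\eta]/(\eta_1^p,\dots,\eta_{n-1}^p)$.

The weights of $X$ for the torus of $G'$ thus have multiplicity one and are pairwise incongruent modulo $p$. The group $U'$ acts on $X$ through $U'/U_1'$, and so changes weights only by multiples of $p$. It therefore acts trivially. For any dominant $\kappa$, Steinberg's theorem gives
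$$L(\lambda+p\kappa)^{U'}=\bigl(X\otimes L(\kappa)^{[1]}\bigr)^{U'}
=L(\lambda)^{U'}\otimes\bigl(L(\kappa)^{U'}\bigr)^{[1]}.$$
Induction proves the assertion about normal weights.

For restricted $\nu$, the same description of $X$ shows that $\operatorname{Hom}_{G_1'}(L(\nu),L(\lambda))$ has dimension at most one. If nonzero, it is a character of $G'/G_1'$, and we can make it trivial by adding a multiple of $(p,\dots,p)$ to $\nu$. Thus the $G_1'$-socle of $L(\lambda)$ is a direct sum of restricted simple $G'$-modules $L(\nu)$. In particular:
$$\text{good weights for a restricted weight are restricted.}\tag{2}$$

The $G'$-socle of $L(\lambda+p\kappa)$ lies in its $G_1'$-socle, which is $\bigoplus_\nu L(\nu)\otimes L(\kappa)^{[1]}$. It therefore equals
$$\bigoplus_\nu L(\nu)\otimes(\operatorname{soc}_{G'}L(\kappa))^{[1]}.$$
Induction finishes the proof. ∎

Theorem C(1) follows from Theorem B and [S1].

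Let $L^-\cong L(\lambda_2,\dots,\lambda_n)$ be the submodule generated by $v^+$ under the lower right $\mathrm{GL}_{n-1}$. It consists of the functions in $L(\lambda)$ that do not involve the first row of $u$. The root subgroup in position $(1,n)$ translates $\eta_1$ and fixes the other $\eta_i$. So (1) and duality give:

**(T)** *Normality is preserved by deleting the first entries of $\lambda,\mu$, or their last entries. If $a_1=0$, deleting the first entries preserves normality in both directions.*

**Proof of Theorem C(2).** As a function on $G$, the vector $\eta_1^{a_1}$ is
$$g\mapsto(g_{1n}/g_{11})^{a_1}\omega(gv^+).$$
The first factor is fixed under right translation by the lower unitriangular subgroup of the lower right $\mathrm{GL}_{n-1}$. Hence $\eta_1^{a_1}\in L(\lambda)$ implies $\eta_1^{a_1}L^-\subset L(\lambda)$. By (T) and induction on $n$, we have $\eta_2^{a_2}\cdots\eta_{n-1}^{a_{n-1}}\in L^-$. ∎

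## 3. The defect

This section is linear algebra over $\mathbb C$. Grade $O=\mathbb C[[x]]$ by $\mathbb Z/p$, with $\deg x=1$. Modules are graded, and $N^c$ denotes the part of degree $c$. Write $\hom$ and $\operatorname{ext}$ for the dimensions of degree zero $\operatorname{Hom}$ and $\operatorname{Ext}^1$.

Modules of finite length are nilpotent representations of a cyclic quiver. We use the following standard facts; for generic extensions see [R, DD].

* The indecomposables are the segments $[b,c]$, generated in degree $b$, with a basis in degrees $b,\dots,c$.
* The number $\hom([b',c'],[b,c])$ counts the translates of $[b',c']$ by multiples of $p$ for which $b\le b'\le c\le c'$.
* If $\tau$ raises degrees by one, then $\operatorname{ext}(N,N')=\hom(N',\tau N)$. The Euler form $\hom-\operatorname{ext}$ is
$$\langle N,N'\rangle=\sum_c\dim N^c\,\bigl(\dim N'^c-\dim N'^{c+1}\bigr).$$
* Let $N*N'$ be the generic extension with **submodule** $N$ and quotient $N'$. This product is associative, and $N_1*\cdots*N_r$ is generic among the modules filtered with these layers from bottom to top.
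* The module $[c,c]*N$ is obtained by lengthening a longest summand of $N$ ending in $c-1$, or by adding $[c,c]$ if there is none.

Take $h,h'\in(\mathbb Z/p)^n$. Define possibly zero segments of length less than $p$ as follows:

* $S_j$ starts at $h_j$ and has length $a_j\equiv h_j'-h_j$;
* for $j<n$, $T_j$ starts at $h_j'$ and has length congruent to $h_{j+1}-1-h_j'$.

Put
$$Q=S_1*\cdots*S_n,\qquad R=T_1*\cdots*T_{n-1},$$
$$\operatorname{def}(h,h')=\hom(R,Q)-\sum_{i\le j}\langle T_j,S_i\rangle .$$
For weights, take $h_j=j-\lambda_j$ and $h_j'=j-\mu_j$, and write $Q(\lambda,\mu)$ and $\operatorname{def}(\lambda,\mu)$. If $\mu$ has only $n-1$ entries, first append $\mu_n=\lambda_n$.

**Lemma 3.1.**

(a) *If $\lambda$ is restricted and $\mu\in\mathbb Z^{n-1}$ interlaces it, then $\operatorname{def}(\lambda,\mu)=0$ exactly when there is no violation.*

(b) *If $\mu\in\mathbb Z^{n-1}$, then $\operatorname{def}(\lambda^*,\mu^*)=\operatorname{def}(\lambda,\mu)$.*

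(c) *If $\mu\in\mathbb Z^n$, then $\operatorname{def}(\mu^*,\lambda^*)=\operatorname{def}(\lambda,\mu)$.*

*Proof.* (a) Here $S_j$ and $T_j$ record the removed and kept nodes of row $j$. Since $[b,c]=[c,c]*\cdots*[b,b]$, the reading procedure builds $Q$ and $R$ one letter at a time. We follow $\hom(R,Q)$ during the procedure. Let the current node have residue $c$ and produce a segment of length $\ell$.

A removed node changes $\hom(R,Q)$ by the number of kept segments starting at $c$, minus the number ending at $c-1$ with length less than $\ell$. This equals
$$\langle R,[c,c]\rangle+\#\{\text{kept segments ending at }c-1\text{ of length}\ge\ell\}.$$
A kept node increases $\hom(R,Q)$ by the number of removed segments ending at $c$ of length at least $\ell$.

The Euler terms sum to $\sum_{i<j}\langle T_j,S_i\rangle$. Also $\langle T_i,S_i\rangle=0$, because $S_i$ and $T_i$ are consecutive of total length less than $p$. So the defect counts violations, each with positive multiplicity.

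(b) Let $\vee$ be linear duality, sending degree $c$ to $n-1-c$. It reverses $*$. The new segments are $S^*_{n-j}=T_j^\vee$ and $T^*_{n-j}=S_j^\vee$. Both terms of the defect are unchanged.

(c) Now $S^*_{n+1-j}=\tau(S_j^\vee)$ and $T^*_{n-j}=T_j^\vee$. The new defect is $\operatorname{ext}(R,Q)+\sum_{i>j}\langle T_j,S_i\rangle$, which equals the old one. ∎

### A lattice model

Let $M=\bigoplus_{j=1}^n Oe_j$ with $\deg e_j=h_j$, and let $M_j=\bigoplus_{i\le j}Oe_i$. Let $Y$ be the space of endomorphisms $y$ of degree $-1$ with $yM_j\subset M_{j-1}$. Dimensions and genericity in $Y$ are understood modulo a sufficiently large power of $x$.

A submodule $M'$ has *type* $a$ if $(M'\cap M_j)/(M'\cap M_{j-1})$ has colength $a_j$ in $M_j/M_{j-1}$ for every $j$. It then has a unique homogeneous basis
$$e_j'=x^{a_j}e_j+q_j,\qquad q_j\in\operatorname{span}_{\mathbb C}\{x^ke_i:i<j,\ k<a_i\}.$$
These submodules form an affine space of dimension $t$. For each of them, the condition $yM\subset M'$ defines a subspace of $Y$ of codimension $u$. Here
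$$t=\sum_{i<j}\dim S_i^{h_j'},\qquad u=\sum_{i<j}\dim S_i^{h_j-1}.$$
Put $\delta=t-u$. The pairs $(M',y)$ with $M'$ of type $a$ and $yM\subset M'$ form an irreducible variety $\Omega$.

At a generic point of $\Omega$ we have $M/M'\cong Q$ and $M'/yM\cong R\oplus Oe_n'$. Moreover,
$$\langle T_j,S_i\rangle=\dim S_i^{h_j'}-\dim S_i^{h_{j+1}-1},\qquad S_j^{h_j'}=0.$$
By semicontinuity,
$$\operatorname{def}(h,h')=\min_{(M',y)\in\Omega}\hom(M'/yM,\,M/M')-\delta.\tag{3}$$

Finally, let $C(h)$ be the isomorphism class of $M_{n-1}/yM$ for generic $y\in Y$. We write $C(\lambda)$ when $h_j=j-\lambda_j$.

**Lemma 3.2.** *The defect is nonnegative. Suppose it vanishes after replacing $h_n'$ by $h_n$, and also, separately, after replacing $h_1$ by $h_1'$. Then $\operatorname{def}(h,h')=0$.*

*Proof.* Write $y=gz$. Here $g:M'\to M$ is upper triangular with diagonal entries $x^{a_j}$, and $z:M\to M'$ is strictly upper triangular of degree $-1$. All such matrix pairs form an affine space mapping onto $\Omega$.

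Put $N=\operatorname{coker}g$, and let $N_j$ be the image of $M_j$. The Hom space in (3) is the kernel of
$$\partial:\bigoplus_jN^{h_j'}\to\bigoplus_kN^{h_k-1},\qquad(\varphi_j)\mapsto\Bigl(\sum_{j<k}z_{jk}\varphi_j\Bigr)_k .$$
This restricts to a map
$$\partial_1:\bigoplus_jN_j^{h_j'}\to\bigoplus_kN_{k-1}^{h_k-1}$$
between spaces of dimensions $t$ and $u$. Let $\partial_2$ be the induced map on the quotients. By the snake lemma, $\dim\ker\partial\ge\delta$, with equality exactly when $\partial_1$ is surjective and $\partial_2$ is injective.

Surjectivity of $\partial_1$ involves neither $h_n'$ nor the last column of $g$. Injectivity of $\partial_2$ involves neither $h_1$ nor the first row of $g$. Under the hypotheses, each therefore holds on a nonempty open set, and the two sets meet. ∎

**Lemma 3.3.** *Suppose $\operatorname{def}(h,h')=0$ and $y\in Y$ is generic. Then $Q$ is a quotient of $M/yM$. A generic surjection $M/yM\to Q$ has kernel $M'/yM$, where $M'$ has type $a$ and $\hom(M'/yM,Q)=\delta$. In particular, among pairs of defect zero, $h'$ is determined by $h$ and $Q$.*

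*Proof.* Take a generic point $(M',y)\in\Omega$. The fibre $Z$ of $\Omega\to Y$ has dimension at least $\delta$ at $M'$. It is locally closed in the variety $\mathrm{Gr}$ of submodules of $M/yM$ with the given finite graded codimension. The tangent space of $\mathrm{Gr}$ at this point is $\operatorname{Hom}(M'/yM,M/M')$, of dimension $\delta$.

Thus $Z$ has dimension exactly $\delta$ there, so $\Omega\to Y$ is dominant. Also $\mathrm{Gr}$ is smooth there, and $Z$ contains a neighbourhood of the point in $\mathrm{Gr}$.

The surjections $M/yM\to Q$ form an irreducible variety. Its kernel map to $\mathrm{Gr}$ meets this neighbourhood, so a generic kernel lies in it. The assertion about $\hom$ follows from semicontinuity and Lemma 3.2. ∎

**Lemma 3.4.** *Suppose $h_n'=h_n$, $\operatorname{def}(\bar h,\bar h')=0$, and $Q$ is a quotient of $C(h)$. Then $\operatorname{def}(h,h')=0$.*

*Proof.* Choose $\bar y$ generic on $M_{n-1}$. Put $B=M_{n-1}/\bar yM_{n-1}$ and $c=h_n-1$. Then $C(h)=B/Ov$ for generic $v\in B^c$.

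Consider the pairs $(\pi,v)$ with $\pi:B\to Q$ surjective and $v\in(\ker\pi)^c$. They form a vector bundle over the variety of surjections, of codimension $\dim Q^c$ in $\operatorname{Hom}(B,Q)\times B^c$. By hypothesis this irreducible variety dominates $B^c$.

Comparing fibre dimensions, for generic $(\pi,v)$ the evaluation map $\operatorname{Hom}(B,Q)\to Q^c$ at $v$ is surjective. Hence so is the evaluation map $\operatorname{Hom}(\ker\pi,Q)\to Q^c$.

By Lemma 3.3, the preimage $\bar M'\subset M_{n-1}$ of $\ker\pi$ has type $(a_1,\dots,a_{n-1})$, and $\hom(\ker\pi,Q)=\delta(\bar h,\bar h')$. Put $M'=\bar M'\oplus Oe_n$, and extend $\bar y$ by sending $e_n$ to a lift of $v$. Then
$$M'/yM=(\ker\pi)/Ov\ \oplus\ Oe_n,$$
so
$$\hom(M'/yM,Q)=\delta(\bar h,\bar h')-\dim Q^c+\dim Q^{h_n}=\delta .$$
Apply (3). ∎

**Lemma 3.5.** *Suppose $\operatorname{def}(h,h')=0$ and $Q\ne0$ is supported in $[0,p-2]$. Let $\Delta$ be a segment summand of $Q$ with smallest start. Then there is $h''=h+a''$, with $0\le a_j''\le a_j$, such that*
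$$Q(h,h'')=\Delta,\qquad \operatorname{def}(h,h'')=\operatorname{def}(h'',h')=0.$$

*Proof.* Write $Q=\Delta\oplus Q_1$. The choice of $\Delta$ gives $\operatorname{ext}(Q_1,\Delta)=0$. Put
$$k=\hom(Q_1,\Delta)=\langle Q_1,\Delta\rangle.$$

Take $(M',y)\in\Omega$ generic. A generic surjection $M/M'\to\Delta$ splits. Its kernel is $M''/M'\cong Q_1$, and these kernels form a family of dimension $k$. Let $a''$ be the generic type of $M''$. Since $\Delta$ has no self-extensions, $Q(h,h'')=\Delta$.

Use subscripts $1,2$ on $t,u,\delta$ for the pairs $(h,h'')$ and $(h'',h')$. Let $A_j$ and $B_j$ be their respective segments $S_j$. The chains $M'\subset M''\subset M$ of these types form a variety of dimension $t_1+t_2$. Hence
$$D:=t_1+t_2-t\ge k.$$
The formulas for $t,u$ and the Euler form give
$$D=\sum_{i<j}\langle B_j,A_i\rangle,\qquad
u_1+u_2-u=\sum_{i<j}\langle B_i,A_j\rangle=k-D,$$
where the last equality uses $\langle B_i,A_i\rangle=0$. Therefore
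$$\delta_1+\delta_2=\delta+2D-k\ge\delta+k.\tag{4}$$

The sequence $0\to M'/yM\to M''/yM\to Q_1\to0$ gives
$$\hom(M''/yM,\Delta)\le\hom(M'/yM,\Delta)+k.$$
The module $yM/yM''$ is generated one degree below the start of $\Delta$, and $Q_1$ vanishes in that degree. Thus
$$\hom(M'/yM'',Q_1)=\hom(M'/yM,Q_1).$$
The two left sides sum to at most $\delta+k$. By (3) and (4), the two new defects have nonpositive sum. Both vanish by Lemma 3.2. ∎

## 4. Spherical vectors

Let $H_d$ be the degenerate affine Hecke algebra over $K$. It is generated by $K\mathfrak S_d$ and commuting elements $X_1,\dots,X_d$, with the convention $X_{k+1}=s_kX_ks_k+s_k$.

A *word* of a finite-dimensional module is a simultaneous generalized eigenvalue of the $X_k$. Write $\circ$ for parabolic induction. We use the Mackey theorem and the shuffle lemma, which says that the words of an induced module are the shuffles of the words of its factors [K2]. A vector is *spherical* if $\mathfrak S_d$ fixes it.

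In this section all letters lie in $[0,p-2]$. A word is *sorted* if it is weakly increasing.

A segment $[b,c]$ also denotes the one-dimensional module with word $(b,\dots,c)$ and trivial symmetric group action. As a symmetric group module, a product of segments is a transitive permutation module. It therefore has a unique spherical vector up to a scalar.

Two segments $[b,c]$ and $[b',c']$ are *linked* if $b'<b\le c'+1\le c$, or the same holds with their roles exchanged. Zelevinsky's segment theory holds here in any characteristic: by [BK2] it reduces to quiver Hecke algebras of type $A$, treated in [KKK, §4.2]. We need three facts.

* **(H1)** A product of pairwise unlinked segments is simple and independent of their order.
* **(H2)** If $b'<b\le c'+1\le c$, then $[b,c]\circ[b',c']$ contains $[b',c]\circ[b,c']$. An empty segment is omitted.
* **(H3)** Every simple module is a quotient of a product of segments with weakly decreasing ends.

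Put $\Sigma=\sum_{w\in\mathfrak S_d}w$.

**Lemma 4.1.** *Every spherical vector equals $\Sigma v'$ for some $v'$ in the sum of the generalized eigenspaces of sorted words.*

*Proof.* We may assume that the module has one central character. For spherical $v$ and a polynomial $f$, the usual symmetrization formula is
$$\Sigma fv=\Bigl[\sum_w w\Bigl(f\prod_{i<j}\frac{X_j-X_i+1}{X_j-X_i}\Bigr)\Bigr]v,$$
where $w$ permutes the variables inside the brackets.

At the sorted word every numerator is nonzero, because the letters lie in $[0,p-2]$. Near that point the product is therefore $\theta/\mathcal V$. Here $\theta$ is a unit and $\mathcal V$ is the product of the Vandermonde determinants of the blocks of equal letters. Let $f_0$ be a monomial whose alternating sum over the stabilizer of the word is $\mathcal V$.

Choose $f$ to agree with $f_0/\theta$ to high order at the sorted word, and to vanish to high order at its other rearrangements. The symmetric polynomial in brackets then acts as $1$. Take $v'=fv$. ∎

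For a direct sum $Q$ of segments, let $\Pi(Q)$ be their product in order of weakly increasing starts. It is well defined by (H1).

**Lemma 4.2.**

(a) *The spherical vector generates $\Pi(Q)$.*

(b) *The spherical vector of $\Delta_1\circ\cdots\circ\Delta_r$ generates a copy of $\Pi(\Delta_1*\cdots*\Delta_r)$.*

*Proof.* (a) We first show, by induction on $d$, that every nonzero quotient $P$ of $\Pi(Q)$ has the sorted word. Let the smallest start $b$ occur $r$ times. The product of the first $r$ segments is simple, so it embeds in the corresponding restriction of $P$. Hence $P$ has a word beginning with $b^r$.

By Mackey, the part of $\Pi(Q)$ whose words begin with $b^r$ is filtered, over $H_{d-r}$, by copies of $\Pi(Q^-)$. Here $Q^-$ is obtained by deleting every letter $b$. The corresponding part of $P$ thus has a subquotient that is a nonzero quotient of $\Pi(Q^-)$, and induction applies.

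If the letter $c$ occurs $m_c$ times, the sorted word has multiplicity $\prod m_c!$ in $\Pi(Q)$. By Kato's theorem [K2, §4.3], it has at least that multiplicity in any module in which it occurs. By Lemma 4.1 it occurs in the submodule generated by the spherical vector. The quotient by this submodule has no sorted word, so it is zero.

(b) Whenever two adjacent segments have decreasing starts, exchange them if they are unlinked, and apply (H2) otherwise. Each step passes to a submodule and preserves the $*$-product. The process sorts the starts. At the end, the $*$-product is the direct sum of the segments. We have therefore embedded $\Pi(\Delta_1*\cdots*\Delta_r)$, and (a) finishes the proof. ∎

## 5. Passage to symmetric groups

Let $\lambda$ be restricted. After tensoring with a power of the determinant, assume $\lambda_n=0$, and put $m=|\lambda|$. The Schur functor sends $L(\lambda)$ to a simple $K\mathfrak S_m$-module $D_\lambda$. Every simple module arises in this way from a unique restricted partition [G].

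Let $J_k$ be the Jucys–Murphy elements. Make $D_\lambda$ an $H_m$-module by
$$s_k=(m-k,\,m-k+1),\qquad X_k=-J_{m+1-k}.$$
Then
$$E(\mu,\lambda)=\operatorname{Hom}_{\mathfrak S_{m-d}}(D_\mu,D_\lambda)$$
is an $H_d$-module. We add one fixed constant to all residues, all $h_j,h'_j$ and all $X_k$, so that the omitted residue is called $p-1$.

**Proposition 5.1.** *Let $\mu$ be a partition of $m-d$ having as many nodes of residue $p-1$ as $\lambda$.*

(a) *The weight $\mu$ is good for $\lambda$ if and only if it is restricted and $E(\mu,\lambda)$ has a nonzero spherical vector. Such a vector generates $\Pi(Q(\lambda,\mu))$.*

(b) *If $\mu$ is normal, then $\Pi(Q(\lambda,\mu))$ embeds in a direct sum of copies of $D_\lambda|_{H_d}$.*

*Proof.* View $L=L(\lambda)$ as a strict polynomial functor. It is both a subfunctor and a quotient of the $m$th tensor power. All simple subfunctors of tensor powers are restricted [G].

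Let $L'(V)$ be the part of $L(V\oplus K)$ of degree $d$ in $K$. Let $L''(V)$ be the part of $L(V\oplus K^d)$ of degree one in each copy of $K$. Merging and polarization give maps
$$L''\xrightarrow{\alpha}L'\xrightarrow{\beta}L'',\qquad\beta\alpha=\Sigma .$$
For tensor powers, $\alpha$ is surjective and $\beta$ is injective. The same therefore holds for $L$.

It follows that $L'$ and $L''$ embed in sums of tensor powers, so they have restricted socles. By interlacing, the simple subfunctors of $L'$ have fewer than $n$ rows.

We use an elementary fact about idempotent truncation. If $e$ kills no simple submodule of $X$, then
$$\operatorname{Hom}_A(F,X)\to\operatorname{Hom}_{eAe}(eF,eX)$$
is injective for every $F$, and bijective for simple $F$. Apply it to evaluation on $K^{n-1}$ and to the Schur functor. With $D_\mu=0$ for nonrestricted $\mu$, we get
$$\operatorname{Hom}_{G'}(L(\mu),L(\lambda))
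=\operatorname{Hom}(L(\mu),L')
=\operatorname{Hom}_{\mathfrak S_{m-d}}(D_\mu,\Sigma D_\lambda),$$
$$\operatorname{Hom}(L(\mu),L'')=E(\mu,\lambda).$$
The image of any map $D_\mu\to D_\lambda$ lies in the summand on which $H_d$ has letters in $[0,p-2]$. There the image of $\Sigma$ equals the space of spherical vectors, by Lemma 4.1. This proves the equivalence in (a).

Now let $\mu$ be normal, and let $W(\mu)$ be the Weyl functor. For $V$ of large dimension put
$$\widehat E=\operatorname{Hom}(W(\mu),L'')
=\operatorname{Hom}_{\mathrm{GL}(V)}(W(\mu)\otimes V^{\otimes d},L(\lambda)).$$
This contains $E(\mu,\lambda)$. Through $\beta$, normality gives it a nonzero spherical vector.

Under the Schur functor, $J_{m-d+k}$ corresponds to precomposition with $\sum_{r,s}E_{rs}\otimes E_{sr}$. Here the matrix units act on $W(\mu)\otimes V^{\otimes(k-1)}$ and on the $k$th copy of $V$. So the Schur functor embeds $\widehat E$, as an $H_d$-module, in a sum of copies of $D_\lambda$. By Lemma 4.2(b), it remains to embed $\widehat E$ in $S_1\circ\cdots\circ S_{n-1}$.

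Let $v_i$ be the standard basis of $V$, and put
$$\xi=v_\mu^+\otimes v_1^{\otimes a_1}\otimes\cdots\otimes v_{n-1}^{\otimes a_{n-1}}.$$
Suppose position $k$ holds the $t$th copy of $v_i$. In the operator above, only $r=i$ contributes on $\xi$. Terms with $s>i$ vanish, and the term $s=i$ gives $(\mu_i+t-1)\xi$. Each term with $s<i$ gives $-\xi$ modulo the image of the strictly lower triangular Lie algebra. The total is $(\mu_i+t-i)\xi$.

Thus $\varphi\mapsto\omega\varphi(\xi)$ is a homomorphism from $\widehat E$ to $S_{n-1}\boxtimes\cdots\boxtimes S_1$ over the parabolic subalgebra.

Its kernel contains no nonzero $H_d$-submodule. Indeed, $v_\mu^+\otimes V^{\otimes d}$ generates $W(\mu)\otimes V^{\otimes d}$ under the lower unitriangular group, which fixes $\omega\varphi$. The weight $\lambda$ part of this subspace is spanned by the permutations of $\xi$. If $\omega\varphi$ kills them all, then $\omega\varphi=0$, and hence $\varphi=0$.

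So $\widehat E$ embeds in the coinduced module. Coinduction is induction in the reverse order [K2, §3.7], so this module is $S_1\circ\cdots\circ S_{n-1}$. ∎

We next detect $C(\lambda)$ in the words of $D_\lambda$. Let $0\le b\le c\le p-2$.

For a simple Hecke module $D$, let $\rho_{b,c}(D)$ be the largest number of letters $c$ in a prefix of a word of $D$ whose letters all lie in $[b,c]$. For a graded $O$-module $N$ of finite length, put
$$\sigma_{b,c}(N)=\dim(N/x^{c-b+1}N)^c.$$
Set $\rho_{c+1,c}=\sigma_{c+1,c}=0$. Then
$$r_{b,c}(N)=\sigma_{b,c}(N)-\sigma_{b+1,c}(N)$$
counts the summands of $N$ that start at $b$ and have length at least $c-b+1$.

**Lemma 5.2.**

(a) *We have $\rho_{b,c}(D_\lambda)=\sigma_{b,c}(C(\lambda))$.*

(b) *If $\mu$ is normal and the removed nodes omit $p-1$, then $Q(\lambda,\mu)$ is a quotient of $C(\lambda)$.*

(c) *If $\Delta=[b,c]$ is a quotient of $C(\lambda)$, then $\Delta\boxtimes D_\nu$ embeds in $D_\lambda$ for some restricted partition $\nu$.*

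*Proof.* Put $\rho=\rho_{b,c}(D_\lambda)$. Choose a prefix realizing it, of length $k$, and a simple $H_k$-submodule of $D_\lambda$ with the same multiset of letters. By (H3) and (H1), there are segments $\Delta_1,\dots,\Delta_\rho\subset[b,c]$, all ending at $c$, such that
$$\Delta_1\circ\cdots\circ\Delta_\rho\ \text{ embeds in the restriction of }D_\lambda\text{ to its first letters.}\tag{5}$$
The order of these factors is immaterial.

(a) By (5), $\rho$ is attained on a sorted prefix. Use the crystal operators $\tilde e_j$ of [K2], here acting on first letters. Let $D_0=\tilde e_b^{\,\epsilon}D_\lambda$ with $\epsilon$ maximal. Then $D_\lambda$ is a quotient of $[b,b]^{\circ\epsilon}\circ D_0$, and no word of $D_0$ begins with $b$.

For $b<c$, the shuffle lemma applied to the sorted prefix gives $\rho\le\rho_{b+1,c}(D_0)$. For $b=c$ we have $\rho=\epsilon$. Conversely, every applicable sequence of crystal operators gives a prefix. By induction, $\rho$ is the largest number of occurrences of $\tilde e_c$ in an applicable sequence of operators from $\tilde e_b,\dots,\tilde e_c$.

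Append zero rows to $\lambda$ until $h_n=p-1$. This does not change $C(\lambda)$, because each added relation eliminates the added generator. Regard $h$ as a word in $0,\dots,p-1$.

Kleshchev's rule [K1] says that $\tilde e_j$ brackets letters $j$ with later letters $j+1$, and changes the leftmost unbracketed $j$ to $j+1$. This is the usual type $A$ crystal on the reversed subword of $h$ with letters in $[b,c+1]$.

Let $w$ be the greatest length of a weakly decreasing subsequence of $h$ with letters in $[b,c+1]$. By Schensted's theorem, $w$ is the first row length of the shape of this crystal component. It is therefore the largest number of letters $c+1$ in any word of the component. This number is attained at the extreme word, which our operators reach. Hence
$$\rho=w-\#\{i:h_i=c+1\}.$$

On the other hand, $\sigma_{b,c}(C(\lambda))$ is the dimension of the cokernel of a matrix with rows indexed by the $i$ with $h_i\in[b,c]$. This matrix has independent generic entries exactly at the pairs
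$$i<j,\qquad b\le h_i<h_j\le c+1.$$
These pairs define a poset of width $w$ on $\{i:h_i\in[b,c+1]\}$. By the König and Dilworth theorems, the rank is the size of this poset minus $w$. The cokernel therefore has dimension $\rho$.

(b) Put $Q=Q(\lambda,\mu)$, and suppose $r=r_{b,c}(Q)>0$. Group the segments by their starts:
$$\Pi(Q)=\Pi_{<b}\circ\Pi_b\circ\Pi_{>b}.$$
Put $k=r(c-b+1)$. Let $P$ be the summand of $\Pi_b|_{H_k}$ on which each letter of $[b,c]$ occurs $r$ times. It is nonzero, and all its words begin with $b$.

Every nonempty word of $\Pi_{<b}$ begins below $b$. By Mackey, the corresponding summand of $\Pi(Q)|_{H_k}$ is a sum of copies of that of $(\Pi_b\circ\Pi_{>b})|_{H_k}$. It therefore contains $P$.

By Proposition 5.1(b), a simple submodule $P_0\subset P$ embeds in $D_\lambda$. Choose a simple module $D_1$ with $P_0\boxtimes D_1\subset D_\lambda$. Concatenating words gives
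$$\rho_{b,c}(D_\lambda)\ge r+\rho_{b,c}(D_1).$$
Also $D_\lambda$ is a quotient of $P_0\circ D_1$. All words of $P_0$ begin with $b$, so the shuffle lemma gives
$$\rho_{b+1,c}(D_\lambda)\le\rho_{b+1,c}(D_1)\le\rho_{b,c}(D_1).$$
By (a), $r_{b,c}(Q)\le r_{b,c}(C(\lambda))$ for all $b,c$. The summands of $Q$ can thus be matched with distinct summands of $C(\lambda)$ having the same start and at least the same length. This gives a surjection.

(c) We have $r_{b,c}(C(\lambda))\ge1$, so $\rho_{b,c}(D_\lambda)>\rho_{b+1,c}(D_\lambda)$. Some segment in (5) must therefore equal $[b,c]$. Put it first, and take a simple submodule of $\operatorname{Hom}_{H_{c-b+1}}(\Delta,D_\lambda)$ for the remaining symmetric group. ∎

## 6. Proof of Theorem A

Passing from $(\lambda,\mu)$ to $(\lambda^*,\mu^*)$ exchanges the removed and kept nodes and reflects their residues. By Lemma 3.1(a,b), it suffices to assume that the removed nodes omit a residue and prove
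$$\mu\text{ is good for }\lambda\iff\operatorname{def}(\lambda,\mu)=0 .$$

### Necessity

Call the forward implication in rank $n$ statement $(A_n)$. We prove it together with the following equal rank statement, where $\Gamma^d$ denotes the divided power.

$(B_n)$ *Let $\lambda,\mu\in\mathbb Z^n$ be restricted, with $\lambda_1\ge\mu_1\ge\cdots\ge\lambda_n\ge\mu_n$. Suppose the nodes of $\lambda/\mu$ omit a residue. If*
$$\operatorname{Hom}_G(L(\mu)\otimes\Gamma^dK^n,L(\lambda))\ne0,$$
*then $\operatorname{def}(\lambda,\mu)=0$.*

Statement $(B_1)$ holds because $R=0$.

**$(B_{n-1})$ implies $(A_n)$.** Let $\mu$ be good of level $d$. It is restricted by (2). The unipotent radical belonging to the last column is $K^{n-1}$, and its distribution algebra is $\bigoplus_k\Gamma^kK^{n-1}$. Its action gives a $G'$-map from level $d$ of $L(\lambda)$ to
$$\operatorname{Hom}_K(\Gamma^dK^{n-1},L(\bar\lambda)).$$
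This map is injective, because by Smith's theorem the radical has no nonzero invariants outside level zero. Hence
$$\operatorname{Hom}_{G'}(L(\mu)\otimes\Gamma^dK^{n-1},L(\bar\lambda))\ne0.$$
By $(B_{n-1})$, we have $\operatorname{def}(\bar\lambda,\mu)=0$. Lemmas 5.2(b) and 3.4 now give $\operatorname{def}(\lambda,\mu)=0$.

**$(A_n)$ implies $(B_n)$.** The highest weight vector of $L(\mu)$ tensored with the lowest weight vector of $\Gamma^dK^n$ generates $L(\mu)\otimes\Gamma^dK^n$. So a nonzero homomorphism does not kill it. Under $G'$ it generates $L(\bar\mu)$, by Smith's theorem. Thus $\bar\mu$ is good for $\lambda$. By $(A_n)$, the defect vanishes after replacing $h_n'$ by $h_n$.

The given Hom space is also
$$\operatorname{Hom}_G(L(\lambda^*)\otimes\Gamma^dK^n,L(\mu^*)).$$
The same argument and Lemma 3.1(c) show that the defect vanishes after replacing $h_1$ by $h_1'$. Lemma 3.2 proves $(B_n)$.

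### Sufficiency

Normalize as in §5, and suppose $\operatorname{def}(\lambda,\mu)=0$. We prove by induction on the level that $\mu$ is restricted and
$$\Delta_1\boxtimes\cdots\boxtimes\Delta_r\boxtimes D_\mu\subset D_\lambda\tag{6}$$
for segments with weakly increasing starts, whose letters are the removed residues. Level zero is trivial.

In positive level, Lemma 3.5 gives a weight $\nu$ with $\mu_i\le\nu_i\le\lambda_i$ and $\nu_n=0$ such that
$$Q(\lambda,\nu)=\Delta,\qquad\operatorname{def}(\lambda,\nu)=\operatorname{def}(\nu,\mu)=0.$$
Here $\Delta$ starts at the smallest removed residue.

By Lemma 3.3, for generic $y$ there is $M''\supset yM$ of type $\lambda-\nu$ with $M/M''\cong\Delta$. Since $\nu_n=\lambda_n$, the submodule $M_{n-1}$ maps onto this quotient. Thus $\Delta$ is a quotient of $C(\lambda)$.

Lemma 5.2(c) gives a restricted partition $\nu'$ with $\Delta\boxtimes D_{\nu'}\subset D_\lambda$. The one-dimensional module $\Delta$ is spanned by a spherical vector. By Proposition 5.1(a), $\nu'$ is good and $Q(\lambda,\nu')=\Delta$. By necessity, $\operatorname{def}(\lambda,\nu')=0$. The uniqueness in Lemma 3.3 gives $\nu'=\nu$.

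Now $\nu$ is restricted and $\mu$ interlaces it. Applying induction to $(\nu,\mu)$ proves (6).

By (6) there is a nonzero map
$$\Delta_1\circ\cdots\circ\Delta_r\longrightarrow E(\mu,\lambda).$$
Its source is generated by its spherical vector, by Lemma 4.2(a). So $E(\mu,\lambda)$ has a nonzero spherical vector, and $\mu$ is good by Proposition 5.1(a). ∎

Proposition 5.1 also translates Theorem A to symmetric groups.

**Corollary.** *Let $\lambda\vdash m$ and $\mu\vdash m-d$ be restricted partitions having equally many nodes of some residue. Then $D_\mu\boxtimes\mathbf 1$ embeds in $D_\lambda|_{\mathfrak S_{m-d}\times\mathfrak S_d}$ if and only if $\mu$ interlaces $\lambda$ and there is no violation.*

## 7. Proof of Theorem C(3)

By [S1] and Theorem C(2), it remains to show that normality of $a$ implies normality of each $a_i\varepsilon_i$. By (T), we may take $i=1$.

Put $\lambda_{\le j}=(\lambda_1,\dots,\lambda_j)$. By (T), the vector $(a_1,\dots,a_{j-1})$ is normal for $\lambda_{\le j}$ for each $j\ge2$. The hypothesis on the intervals says that $\operatorname{ext}(S_l,S_k)=0$ for $k<l$. Hence
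$$S_1*\cdots*S_{j-1}=S_1\oplus\cdots\oplus S_{j-1}.$$
By Lemma 5.2(b), $S_1$ is a quotient of $C(\lambda_{\le j})$.

Starting from the trivial case $j=1$, Lemma 3.4 gives
$$\operatorname{def}(\lambda_{\le j},\,\lambda_{\le j}-a_1\varepsilon_1)=0\qquad\text{for all }j.$$
Theorem A shows that $a_1\varepsilon_1$ is good for $\lambda$, and hence normal. ∎

This argument also shows how the rectangular case sits inside Theorem A. For restricted $\lambda$, the vector $d\varepsilon_i$ is normal exactly when $d\varepsilon_1$ is good for $(\lambda_i,\dots,\lambda_n)$.
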